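\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fnp}{\mathcal{F}^r_{n,p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title[Errorless algorithms for random $r$-SAT]
{Errorless algorithms for random $r$-SAT\\ below the satisfiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the satisfiability threshold a random $r$-SAT formula is rarely
unsatisfiable, but an algorithm that never errs must deal with the exceptions.
Scott and Sorkin asked whether a random formula, conditioned to be one of these
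exceptions, can be refuted in polynomial expected time. We show that it can, for
every $r\ge3$ and every density below the threshold.

We also consider the unconditioned problem. For large $r$ we solve Max $r$-SAT
exactly, in polynomial expected time, up to density $(1-o_r(1))2^r\log r/r$. To
first order this is the largest density reached by any known polynomial-time
heuristic. For every $r\ge3$, we show that an arbitrary heuristic with a small
chance of success at one density can be turned, at quasipolynomial cost, into an
errorless algorithm for Max $r$-SAT at every smaller density. The main new tool
is a repair process analyzed by entropy compression. The expected-time results
also use the recent subexponential algorithms for $3$-SAT, and we show that for
refutation some such ingredient is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge3$, and let $F$ be a random $r$-SAT formula on $n$ variables whose
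clauses appear independently, $cn$ of them in expectation. The satisfiability of
$F$ has a sharp threshold \cite{Fri}, and Carenini \cite{Car} recently proved that
it lies at a constant density $c_r$ (see also \cite{OAIa,Pan}, and \cite{AV} for
its value). For $c<c_r$, then, $F$ is satisfiable with high probability (whp).
Heuristics for this range are allowed to give up on a small fraction of
formulae. An exact algorithm is not, and its expected running time may be
dominated by formulae of exponentially small probability.

Scott and Sorkin \cite{SS10} studied these rare formulae. Below the pure literal
threshold they showed that unsatisfiability, when it occurs, is typically caused
by one bounded minimal unsatisfiable subformula (MUF). At sufficiently small
densities they found an optimal assignment, and a MUF if there is one, in
polynomial expected time. They hoped for such algorithms up to the pure literal
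threshold, or even up to $c_r$, as they had obtained for clauses of size two
\cite{SS06}. Their most ambitious question \cite[Question~3]{SS10} asks whether,
at every density below $c_r$, a random unsatisfiable formula can be proved
unsatisfiable in polynomial expected time.

Theorem~\ref{thm:refute} answers this question affirmatively for all $r\ge3$. It
rests on a structural statement, Theorem~\ref{thm:structure}: except with
exponentially small probability, all but an arbitrarily small fraction of the
clauses can be satisfied without assigning any variable of the others. This also
answers Question~1 of \cite{SS10}. On the exceptional formulae we use the recent
refutation of the Exponential Time Hypothesis \cite{Cla,OAIb,MP}. Something of
this strength is needed. Proposition~\ref{prop:necessary} shows that any
affirmative answer yields subexponential refutations above the threshold, and
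that no algorithm producing resolution proofs can give one.

For unconditioned formulae the natural target is the range in which solutions
can be found at all. For large $r$, Coja-Oghlan's algorithm \cite{CO} works whp up
to density $(1-o_r(1))2^r\log r/r$. No polynomial-time algorithm is known to do
better to first order, and low-degree algorithms fail a constant factor higher
\cite{BH}. Theorem~\ref{thm:expected} solves Max $r$-SAT in polynomial expected
time whenever
\[
 c\le \frac{2^r}{r}\,(\log r-\log\log r-10)
\]
and $r$ is large. By comparison, the pure literal threshold has order $\log r/r$.
The theorem also reaches the pure literal threshold for every $r\ge3$. We do not
find solutions efficiently all the way to $c_r$, which would be a breakthrough
even for a heuristic.

We do show that errorless algorithms can follow heuristics wherever they go.
Suppose that some algorithm runs in time $T\ge n$ and finds a satisfying
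assignment with probability $1/T$ at some density. At each smaller density,
Theorem~\ref{thm:blackbox} gives an algorithm for Max $r$-SAT that is always
correct and, for every $\delta$, halts in time $(T/\delta)^{O(\log^5n)}$ with
probability at least $1-\delta$. Nothing is assumed about how the heuristic
works. Errorless and error-prone algorithms give the two standard notions of
average-case tractability \cite{Lev,Imp}, and for general problems in NP they are
not known to be equivalent \cite{HS22}. For finding solutions of random $r$-SAT in
quasipolynomial time, they have the same threshold density.

The closest probabilistic results are the deletion arguments of Carenini and
OpenAI, surveyed in \cite{Pan}, which pass from approximate to exact
satisfiability at a slightly smaller density. We share with them, and with
\cite{BGT}, the observation that a new clause destroys satisfiability only if all
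its literals are forced to be false. Those arguments conclude that the formula is
satisfiable whp. Small MUFs occur with polynomial probability, so to reach
exponentially small probabilities we must allow obstructions and confine them. We
do this by entropy compression, a method due to Moser \cite{Mos}. Because the
argument uses almost nothing about the set of solutions, it applies equally to
the outputs of an unknown algorithm.

\section{Autarkies in random instances of $r$-SAT}\label{sec:structure}

Throughout this section we compare a formula with a slightly denser one that we
know how to satisfy. The argument has three parts.
\begin{itemize}
\item \emph{Discarding.} After a few clauses are set aside, the rest of the
formula has a reasonable chance of surviving the addition of many random clauses.
\item \emph{Repairing.} We satisfy each discarded clause by requiring one of its
literals to be true. If all its literals are ``blocked'', we take control of one
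of its variables, and repair in turn the other clauses containing that variable.
If few literals are blocked at any one time, the process soon stops.
\item \emph{Bounding the blocked set.} A formula that can survive many random
clauses has few blocked literals.
\end{itemize}
Definitions are in Section~\ref{sec:defs}, and the three parts occupy
Sections~\ref{sec:discard}, \ref{sec:repair} and~\ref{sec:main}.

\subsection{Definitions and random models}\label{sec:defs}

Logarithms are natural, $n$ is assumed large, and implicit constants may depend on
$r$ and on the fixed densities. In a random formula $F\in\Fnp$, each of the
$2^r\binom nr$ clauses on $r$ distinct variables appears independently with
probability $p>0$. Its \emph{density} $c=c(n)$ is given by $cn=p2^r\binom nr$. (The
parameter $\alpha$ of \cite{SS10} is $(1+o(1))2^{-r}r!\,c$.) We write $e(F)$ for the
number of clauses. A nonempty formula is \emph{full} if each of its variables
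occurs with both signs. A MUF is an unsatisfiable set of clauses whose proper
subsets are all satisfiable. By Tarsi's lemma \cite{AL}, a MUF has more clauses
than variables.

To \emph{solve} a formula is to output an assignment satisfying as many clauses as
possible and, if the formula is unsatisfiable, a MUF. A MUF can be found with
$e(F)$ satisfiability tests, by deleting in turn each clause that is not needed
for unsatisfiability. So exhaustive search solves a subformula with $v$ variables
in time $2^vn^{O(1)}$.

An \emph{autarky} (see \cite{Kul}) is a partial assignment that satisfies every
clause containing an assigned variable. Its \emph{remainder} $K$ is the set of
clauses with no assigned variable. Every assignment to the variables of $K$
extends to one satisfying all clauses outside $K$. Hence every MUF of $F$ lies in
$K$, and solving $K$ solves $F$.

A second model is easier to count in. A \emph{list} is a sequence of clauses, each
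an ordered $r$-tuple of literals, with repetitions allowed. A list of $m$ clauses
has $rm$ \emph{slots}, and in a \emph{random list} these hold independent uniform
literals. A list is \emph{simple} if no clause repeats a variable and no two
clauses have the same literals. For $m=O(n)$, a random list is simple with
probability bounded away from zero.

Suppose that $\sup_nc(n)<c'$ and $m=\lceil c'n\rceil$. Except with probability
$e^{-\Omega(n)}$, a formula $F\in\Fnp$ has at most $m$ clauses. We can then add
random new clauses until there are $m$, and order the clauses and their literals
at random. The result, the \emph{extension} of $F$, is a uniformly random simple
list. An event of probability $\delta$ for random lists thus has probability
$O(\delta)$ for the extension. An autarky of the extension is an autarky of $F$,
and its remainder in $F$ is no larger.

We often use the Chernoff bound in the form
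\begin{equation}\label{chernoff}
 \Pr(X\ge y)\le(e\mu/y)^y\qquad(y>0),
\end{equation}
where $X$ is binomial with mean at most $\mu$.

\subsection{Discarding clauses}\label{sec:discard}

Fix $0<c'<c''$, and put
\[
 m=\lceil c'n\rceil,\qquad M=\lceil c''n\rceil,\qquad J=M-m=\Theta(n).
\]
Let $f$ map lists of $M$ clauses to $[0,1]$, and suppose that $f$ does not depend on
the order of the clauses and has mean $q_0>0$. To \emph{pad} a shorter list $G$ is
to append independent random clauses until there are $M$. Let $q(G)$ be the
expectation of $f$ on the padded list. For $D\subseteq[m]$, let $F-D$ be the list $F$
without the clauses in positions $D$.

The following lemma is in the spirit of reverse hypercontractivity \cite{MOS} and
of online proofs of concentration \cite{EMM}. It does not require $f$ to be
monotone.

\begin{lemma}\label{lem:discard}
There is $\lambda=\lambda(c',c'')>0$ such that the following holds for every $y>0$.
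With probability at least $1-e^{-\lambda y}/q_0$, a random list $F$ of $m$ clauses has
a set $D\subseteq[m]$ with $|D|\le y$ and $q(F-D)\ge e^{-y}$.
\end{lemma}

\begin{proof}
Read the clauses in order. If $G$ is the list kept so far and $a$ is the next
clause, put $\rho=q(G+a)/q(G)$. Keep $a$ if $\rho\ge1/2$, and discard it otherwise.
After $i$ clauses, let $X_i$ be $\log(1/q(G))$ plus the number discarded.

Condition on the first $i$ clauses, so that $\E\rho=1$. Reweight the law of the
padding of $G$ by $f/q(G)$. The new law has relative entropy at most
$\log(1/q(G))\le X_i$ with respect to the uniform one. It has at least $J$
coordinates, and by symmetry each marginal has density $\rho$. Relative entropy
with respect to a product measure is at least the sum of the relative entropies of
the marginals. Writing $\psi(\rho)=\rho\log\rho-\rho+1$, we obtain
$\E\psi(\rho)\le X_i/J$.

The increment $\Delta=X_{i+1}-X_i$ satisfies
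\[
 (e^\Delta-1)+(\rho-1)\le10\,\psi(\rho).
\]
Indeed, if $\rho\ge1/2$ the left side is $(\rho-1)^2/\rho$, while
$\psi(\rho)\ge(\rho-1)^2/(2\max\{1,\rho\})$. If $\rho<1/2$ the left side is less than
$e-3/2<10\,\psi(1/2)\le10\,\psi(\rho)$. For $0<\theta\le1$ we have
$e^{\theta\Delta}\le1+\theta(e^\Delta-1)$, and so
$\E e^{\theta\Delta}\le\exp(10\theta X_i/J)$.

It follows that $\exp(\theta_iX_i)$ is a supermartingale, where
$\theta_i=(1+10/J)^{-i}$. Its initial value is $1/q_0$, and $\theta_m\ge e^{-10m/J}$ is
at least a constant $\lambda>0$. Markov's inequality gives
$\Pr(X_m>y)\le e^{-\lambda y}/q_0$.
\end{proof}

\subsection{Repairing clauses}\label{sec:repair}

A \emph{blocking rule} is any function $Z$ that assigns a set of literals $Z(G,P)$
to each list $G$ and set of literals $P$. Given such a rule, a list $F$ of $m$ clauses
and a set $D\subseteq[m]$, we define the \emph{repair process}.

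The process maintains a growing set $B$ of variables, initially empty. Each clause
is \emph{intact}, \emph{waiting}, \emph{pinned} or \emph{open}. Initially the
clauses in $D$ are waiting and the others are intact. A pinned clause has one
designated slot, whose variable is outside $B$. An open clause has some
\emph{visible} slots, whose variables are in $B$. At all times, $G$ denotes the list
of intact clauses and $P$ the set of literals in designated slots.

To \emph{expose} a slot of an open clause, make it visible and, if its variable $v$
is not yet in $B$, add $v$ to $B$. When $v$ is added, every intact clause containing
$v$ becomes waiting, as does every pinned clause with $v$ in its designated slot.
Other open clauses are unaffected, even if they have $v$ in an invisible slot.

Let $\Gamma$ be the bipartite graph joining each open clause to the variables in its
visible slots. An open clause is \emph{spare} if it is missed by some matching of
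$\Gamma$ that covers $B$. The process repeats the following steps.
\begin{enumerate}[(1)]
\item If some clause is waiting, take the first one. If it has a slot whose
variable is outside $B$ and whose literal is outside $Z(G,P)$, pin the clause at the
first such slot. Otherwise open the clause: make visible its slots with variables
in $B$, and then expose the first of its other slots, if it has any.
\item If no clause is waiting, expose the first invisible slot belonging to a spare
clause. If there is no such slot, stop.
\end{enumerate}
A clause is never pinned twice at the same slot, so it is treated in step (1) at
most $r+1$ times, and the process terminates. There is always a matching of $\Gamma$
covering $B$, since a variable enters $B$ only through a newly opened or spare
clause, to which it can be matched. In particular, $|B|$ is at most the number of
open clauses.

\begin{lemma}\label{lem:autarky}
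When the process stops, there is a partial assignment $\sigma$ of $B$ with the
following property. If $x$ is any assignment that satisfies $G$ and makes all of $P$
true, then $\sigma$ together with the values of $x$ outside $B$ is an autarky of $F$
whose remainder consists of open clauses.
\end{lemma}

\begin{proof}
The values of $x$ outside $B$ satisfy the intact and pinned clauses. Let $K$ be the
set of spare clauses and $W$ the set of their variables. All slots of $K$ are
visible, so $W\subseteq B$.

Fix a matching covering $B$. The spare clauses are exactly those reachable from an
unmatched open clause by an alternating path, possibly of length zero. Hence the
partner of each variable of $W$ is spare. Every open clause outside $K$ is therefore
matched to a variable outside $W$. Let $\sigma$ set each of these variables to
satisfy its partner. All clauses outside $K$ are now satisfied, and no variable of
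$K$ is assigned.
\end{proof}

The next lemma is the heart of the paper. The blocked set may change completely at
each step, and may depend on all the intact clauses. However, a typical open clause
has only two visible slots. As $r\ge3$, it has another slot, whose literal was
blocked and is never looked at again. Such literals can be described cheaply in
reverse order.

\begin{lemma}\label{lem:repair}
There are $\kappa=\kappa(r)\in(0,1)$ and $\gamma_0=\gamma_0(r,c')>0$ with the following
property. Let $1\le t\le\gamma_0n$ be an integer, put $L=\log(n/t)$, and let $Z$ be a
blocking rule such that
\begin{equation}\label{smallZ}
 |Z(G,P)|\le2n\,(t/n)^{1/(2r)}\qquad\text{for all $G$ and $P$.}
\end{equation}
Let $F$ be a random list of $m$ clauses. With probability at least $1-e^{-t}$, for
every $D$ with $|D|\le\kappa t$, the repair process opens fewer than $t$ clauses and
performs step \textup{(1)} at most $tL$ times.
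\end{lemma}

\begin{proof}
Define $\kappa$ by $\kappa\,(2+2(r+1)\log(r+2))=1/(90r)$, and put $C=c'+1$, so that
$m\le Cn$. By taking $\gamma_0$ small we may assume that $L$ is as large as we wish.
We need two sparseness properties.
\begin{enumerate}[(S1)]
\item Every set of at most $t$ variables meets at most $\kappa tL$ clauses.
\item No set of at most $t$ variables occupies $5t/2$ or more slots of some $t$
clauses.
\end{enumerate}
It suffices to consider sets of exactly $t$ variables. By \eqref{chernoff}, (S1)
fails with probability at most
\[
 (en/t)^t\bigl(eCr/(\kappa L)\bigr)^{\kappa tL}\le e^{-tL}.
\]
Choosing the variables, clauses and slots, (S2) fails with probability at most
\[
 (en/t)^t(eCn/t)^t\,2^{rt}\,(t/n)^{5t/2}\le e^{-tL/4}.
\]

Assume (S1) and (S2). While at most $t$ clauses are open we have $|B|\le t$. At most
$|D|+\kappa tL\le2\kappa tL$ clauses have then been waiting, and step (1) has been
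performed at most $u=2(r+1)\kappa tL\le tL$ times. It remains to bound the
probability that, for some $D$, the process opens $t$ clauses.

Suppose that it does, and halt it at the end of that step. Every open clause has a
visible slot. One that is not in $D$ has at least two, because it met $B$ before it
was opened. If $g$ open clauses have all their slots visible, there are thus at least
$2t+g-|D|$ visible slots, and (S2) gives $g\le t/2+\kappa t\le2t/3$. So at least
$h=\lceil t/3\rceil$ open clauses have an invisible slot.

The \emph{script} of this run consists of $D$ and a word of length at most $u$, which
records for each step (1) either the slot pinned (a number in $[r]$) or the
instruction ``open''. The number of possible scripts is at most
\begin{equation}\label{scripts}
 \bigl(eCn/(\kappa t)\bigr)^{\kappa t}(r+2)^u\le e^{2\kappa tL}(r+2)^u=e^{tL/(90r)}.
\end{equation}

Fix a script. On any list we can run the process by obeying the script instead of
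consulting $Z$, aborting if the word runs out or names a slot whose variable is in
$B$. Say that the list \emph{fits} the script if this run reaches its $t$th opening,
and at least $h$ open clauses then have an invisible slot. In each of the first $h$
such clauses, call the first invisible slot \emph{hidden}.

The variable in a hidden slot was outside $B$ just before its clause was opened.
Replace each hidden literal by any literal whose variable has this same property.
By induction on the steps, the scripted run is unchanged. Before the clause is
opened, neither the old nor the new variable enters $B$. At the opening the same
slots become visible, and afterwards the hidden slot is not read. Also, a hidden
slot is never designated, since a pinned clause waits again only when its designated
variable enters $B$. These replacements therefore partition the fitting lists into
classes of size at least $(2n-2t)^h\ge n^h$. Within a class, the status of every
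clause and the sets $B$ and $P$ are the same at every time.

Now count the lists in one class whose true run has the given script. In such a
list, each hidden literal belonged to $Z(G,P)$ when its clause was opened. At that
time $G$ contained neither this clause nor any clause opened earlier. So this set
$Z(G,P)$ is determined by the class and by the hidden literals of the clauses opened
later. Choosing the hidden literals in reverse order of opening, \eqref{smallZ}
leaves at most $(2ne^{-L/(2r)})^h$ possibilities.

The probability that $F$ fits the script and has it as the script of its true run is
therefore at most $(2e^{-L/(2r)})^h\le e^{-tL/(9r)}$. By \eqref{scripts}, the total
failure probability is at most
\[
 e^{-tL}+e^{-tL/4}+e^{-tL/(10r)}\le e^{-t}.\qedhere
\]
\end{proof}

\subsection{Main structural result}\label{sec:main}

We now choose a blocking rule that keeps the intact clauses and the pinned literals
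jointly satisfiable.

\begin{theorem}\label{thm:structure}
Let $r\ge3$, $c_0<c_r$ and $\gamma>0$. There is $\delta>0$ such that, for all large
$n$, a random formula $F\in\Fnp$ of density at most $c_0$ has, with probability at
least $1-e^{-\delta n}$, an autarky whose remainder has fewer than $\gamma n$ clauses.
In that case the union of all MUFs of $F$ has fewer than $\gamma n$ clauses.
\end{theorem}

\begin{proof}
Choose $c_0<c'<c''<c_r$. By passing to the extension, it suffices to treat a random
list $F$ of $m$ clauses. We may assume that $\gamma$ is small. Put
$t=\lfloor\gamma n\rfloor$, $L=\log(n/t)$ and $\eta=2^{-r}(t/n)^{1/2}$. For small $\gamma$
we have $t\le\gamma_0n$ and
\begin{equation}\label{budget}
 t+tL<\eta J.
\end{equation}

Let $s_j=s_j(G,P)$ be the probability that $G$, together with $j$ random clauses, has
a satisfying assignment making all of $P$ true. Define
\[
 \Psi(G,P)=\min_{0\le j\le J}\bigl(\log(1/s_j)+\eta(J-j)\bigr).
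\]
Removing clauses from $G$ or literals from $P$ cannot increase $\Psi$. If
$\Psi(G,P)\ge\eta J$, let $Z(G,P)$ be empty. Otherwise the least minimizing $j$ is
positive, and we let
\[
 Z(G,P)=\bigl\{\ell:\ s_{j-1}(G,P\cup\{\ell\})<s_{j-1}(G,P)/2\bigr\}.
\]
In this case, adding to $P$ a literal outside $Z(G,P)$ increases $\Psi$ by at most
$\log2+\eta\le1$, because $s_{j-1}\ge s_j$.

To check \eqref{smallZ}, add $j-1$ random clauses to $G$, and condition on the
existence of a satisfying assignment making $P$ true. Let $b$ be the fraction of the
$2n$ literals that are false in all such assignments. One more clause destroys all
of these assignments with probability $b^r$. Minimality gives
$s_j/s_{j-1}\ge e^{-\eta}$, so
\[
 \E b^r=1-s_j/s_{j-1}\le\eta.
\]
Each literal of $Z(G,P)$ is counted by $b$ with probability more than $1/2$. Hence
$|Z(G,P)|/(2n)\le2\,\E b\le2\eta^{1/r}=(t/n)^{1/(2r)}$, as required.

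Apply Lemma~\ref{lem:discard} with $y=\kappa t$ and with $f$ the indicator of
satisfiability. Here $q_0=\Omega(1)$, since $c''<c_r$. Except with probability
$e^{-\Omega(n)}$, we obtain $D$ with $|D|\le\kappa t$ and
$s_J(F-D,\emptyset)\ge q(F-D)\ge e^{-t}$, and the conclusion of
Lemma~\ref{lem:repair} holds. The repair process then starts with $\Psi\le t$ and
pins at most $tL$ times. By \eqref{budget} and induction, $\Psi<\eta J$ throughout. In
particular $\Psi$ is finite at the end, so some assignment satisfies $G$ and makes $P$
true. Lemma~\ref{lem:autarky} gives an autarky whose remainder has fewer than $t$
clauses.
\end{proof}

\section{Algorithms for random instances of $r$-SAT}

We begin with a method for exponentially rare instances, and then prove our three
algorithmic results.

\subsection{Exponentially rare instances}

We use the following recent theorem as a black box. It is needed for
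Theorems~\ref{thm:refute} and~\ref{thm:expected}, but not for
Theorem~\ref{thm:blackbox}.

\begin{theorem}[\cite{Cla,OAIb}; see also \cite{MP}]\label{thm:eth}
For every $\e>0$, a deterministic algorithm decides the satisfiability of $3$-CNF
formulae on $N$ variables in time $2^{\e N}$ times a polynomial in the input length.
\end{theorem}

\begin{lemma}\label{lem:fallback}
Fix $r$, $c_0$ and $\delta>0$. There is a deterministic algorithm that solves every
$r$-SAT formula $F$ in time $R\le2^{e(F)}n^{O(1)}$, and has the following property. If
$F\in\Fnp$ has density at most $c_0$, and $A$ is an event with
$\Pr(A)\le e^{-\delta n}$, then $\E[R\one_A]\le n^{O(1)}$.
\end{lemma}

\begin{proof}
A circuit of size $O(e(F))$ tests whether an assignment satisfies at least a given
number of the clauses. The existence of such an assignment can thus be expressed in
$3$-CNF with $O(e(F))$ variables. Polynomially many such tests find an optimal
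assignment, one variable at a time, and a MUF. So for any fixed $0<\e\le1$,
Theorem~\ref{thm:eth} gives $R\le2^{\e e(F)}n^{O(1)}$. By Cauchy--Schwarz,
\[
 \E\bigl[2^{\e e(F)}\one_A\bigr]\le\exp\bigl(c_0n(4^\e-1)/2-\delta n/2\bigr),
\]
which is at most $1$ when $\e$ is small.
\end{proof}

\subsection{Unsatisfiable formulae}

In the next theorem the density may depend on $n$ in any way, and may tend to zero.

\begin{theorem}\label{thm:refute}
Let $r\ge3$ and $c_0<c_r$. There is a deterministic algorithm that decides the
satisfiability of every $r$-SAT formula, outputs a MUF of every unsatisfiable one,
and has the following property. For $F\in\Fnp$ of density at most $c_0$, its running
time $R$ satisfies
\[
 \E[R\mid F\text{ is unsatisfiable}]\le n^{O(1)}.
\]
\end{theorem}

\begin{proof}
Call two clauses adjacent if they share a variable. Every MUF is connected. Let $N_j$
be the number of connected sets of $j$ clauses of $F$, and let $\tau$ be the least
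number of clauses in a MUF, with $\tau=\infty$ if $F$ is satisfiable.

We run two procedures in parallel and stop when either has an answer. The first, for
$j=1,2,\dots$, generates the connected sets of $j$ clauses from those of $j-1$ clauses,
and tests each by exhaustive search. The first unsatisfiable set it meets is a MUF,
and it takes time at most $n^{O(1)}\sum_{j\le\tau}2^{rj}N_j$. The second procedure is
that of Lemma~\ref{lem:fallback}, with $\delta$ chosen below.

Each possible clause is adjacent to at most $d=r^2c/p$ others, and so lies in at most
$(ed)^{i-1}$ connected sets of $i$ possible clauses. Hence $\E N_i\le nC^i$ for a
constant $C\ge1$. The union of two connected sets of size $j$ has some size $i\le2j$
and at most two components, and it arises from at most $3^i$ pairs. Distinct
components use distinct clauses, so
\[
 \E N_j^2\le\sum_{i\le2j}3^i(n+in^2)C^i\le n^2C_1^{\,j}
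\]
for a constant $C_1$. By Tarsi's lemma, if $\tau=j\le n$ then some $j$ variables span at
least $j$ clauses. For $j\le\gamma n$ this gives
\[
 \Pr(\tau=j)\le\binom nj\frac{\bigl(c_0n(j/n)^r\bigr)^j}{j!}
 \le\bigl(e^2c_0(j/n)^{r-2}\bigr)^j\le(e^2c_0\gamma)^j.
\]
If $\gamma$ is a small enough constant, Cauchy--Schwarz now yields
\[
 \E\Bigl[\one_{\tau\le\gamma n}\sum_{j\le\tau}2^{rj}N_j\Bigr]
 \le\sum_{j\ge1}2^{rj}\bigl(n^2C_1^{\,j}\bigr)^{1/2}\bigl(2(e^2c_0\gamma)^j\bigr)^{1/2}=O(n).
\]
Theorem~\ref{thm:structure} gives $\delta>0$ with
$\Pr(\gamma n<\tau<\infty)\le e^{-\delta n}$, and we use this $\delta$ in the second
procedure. Combining the two cases, $\E[R\one_{\tau<\infty}]\le n^{O(1)}$.

The $2^r$ clauses on any $r$ variables are jointly unsatisfiable, so
$\Pr(\tau<\infty)\ge p^{2^r}$. This finishes the proof if $p\ge n^{-2r}$. If
$p<n^{-2r}$, then $\mu=\E e(F)\le(2n)^rp\le1/4$. An unsatisfiable formula has at least
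$2^r$ clauses, and $R\le2^{e(F)}n^{O(1)}$. Therefore
\[
 \E[R\one_{\tau<\infty}]\le n^{O(1)}\sum_{i\ge2^r}(2\mu)^i\le n^{O(1)}p^{2^r},
\]
which again suffices.
\end{proof}

\subsection{From heuristics to errorless algorithms}

We next apply the repair process to the output of an arbitrary algorithm. The
process is used only in the analysis, so its blocking rule need not be efficiently
computable.

\begin{theorem}\label{thm:blackbox}
Let $r\ge3$ and $0<c<c''$, with $c''$ rational. Suppose that a randomized algorithm
$\A$ runs in time at most $T=T(n)\ge n$, and finds a satisfying assignment of a
uniformly random formula with $\lceil c''n\rceil$ clauses with probability at least
$1/T$. Then there is a randomized algorithm that solves every $r$-SAT formula, never
errs, and has the following property. For $F\in\Fnp$ of density $c$ and every
$0<\delta<1/2$, with probability at least $1-\delta$ it halts within time
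\[
 (T/\delta)^{O(\log^5n)}.
\]
\end{theorem}

\begin{proof}
Fix a rational $c'\in(c,c'')$, and let $F'$ be the extension of $F$ to $m$ clauses, if it
exists. A \emph{trial of order $t$} runs as follows. Choose uniformly a triple
$(D,B,\sigma)$, where $D$ is a set of at most $t$ positions, $B$ is a set of at most $t$
variables, and $\sigma$ is a partial assignment of $B$. There are $n^{O(t)}$ triples.
Delete from $F'-D$ the clauses meeting $B$, pad the list to $M$ clauses, and run $\A$ on
the resulting set of clauses. (If the list is not simple, we say that $\A$ fails.)
Combine $\sigma$ with the output's values outside $B$. The trial succeeds if this is an
autarky of $F'$ whose remainder has fewer than $t$ clauses, which is easy to check.

The algorithm interleaves $n+1$ threads and stops when one finishes. For $1\le t\le n$,
thread $t$ repeats trials of order $t$ until one succeeds, and then solves the
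remainder in $F$ by exhaustive search, in time $2^{rt}n^{O(1)}$. The last thread solves
$F$ by exhaustive search. The answer is always correct.

Given $\delta$, put $t=\lceil C\log(T/\delta)\rceil$ for a large constant $C$. If
$t>n/\log^5n$, the last thread is fast enough. So assume that $t\le n/\log^5n$.

Let $q(G,P)$ be the probability that $\A$, run on a padding of $G$, outputs an assignment
that satisfies the padded list and makes all of $P$ true. Removing a literal from $P$
cannot decrease $q$. Removing a clause from $G$ divides $q$ by at most $(2n)^r$, since
the first padding clause may replace it. If
\begin{equation}\label{qlarge}
 q(G,P)\ge2\exp\bigl(-J(t/n)^{1/2}\bigr),
\end{equation}
let
\[
 Z(G,P)=\bigl\{\ell:\ q(G,P\cup\{\ell\})<q(G,P)/(4n)\bigr\},
\]
and otherwise let $Z(G,P)$ be empty.

Suppose that \eqref{qlarge} holds and that $|Z(G,P)|=2nb$. By a union bound over
$Z(G,P)$, with probability at least $q(G,P)/2$ the output satisfies the padded list and
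makes all of $Z(G,P)$ false. When this happens, no padding clause has all its literals
in the fixed set $Z(G,P)$. For $G$ with at most $m$ clauses, the only case that arises,
we deduce that $(1-b^r)^J\ge q(G,P)/2$. So $b^r\le(t/n)^{1/2}$, which is \eqref{smallZ}.

Apply Lemma~\ref{lem:discard} with $y=\kappa t$ and with $f$ the success probability of
$\A$, so that $q_0=\Omega(1/T)$. Apply Lemma~\ref{lem:repair} with the rule just defined.
The extension exists and satisfies both conclusions except with probability
\[
 O(Te^{-\lambda\kappa t}+e^{-t})+e^{-\Omega(n)}\le\delta/2.
\]
Assume that it does. The repair process starts with $q(G,P)\ge e^{-t}$. It pins at most
$t\log n$ times, and at most $t\log n$ clauses leave $G$. As long as \eqref{qlarge} has
held at all earlier steps, we therefore have
\begin{equation}\label{qbound}
 q(G,P)\ge e^{-t}\bigl(4n(2n)^r\bigr)^{-t\log n}=\exp\bigl(-O(t\log^2n)\bigr).
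\end{equation}
Since $t\log^2n\le(t/n)^{1/2}\,n/\sqrt{\log n}$, this implies \eqref{qlarge} at the
current step. So \eqref{qbound} holds to the end.

The final list $G$ consists of the clauses of $F'-D$ that avoid $B$, and $|D|,|B|\le t$.
Take $\sigma$ from Lemma~\ref{lem:autarky}. A trial that picks this triple succeeds with
probability at least $q(G,P)$. Each trial of order $t$ thus succeeds with probability at
least $\exp(-O(t\log^2n))$. Except with a further probability $\delta/2$, thread $t$
finishes in time $(T/\delta)^{O(\log^2n)}$.
\end{proof}

For example, the greedy heuristics of \cite{HS03,KKL} now give an errorless algorithm
for Max $3$-SAT at every density below $3.52$. It runs in time
$(n/\delta)^{O(\log^5n)}$ with probability at least $1-\delta$.

\subsection{Polynomial expected time}

For large $r$ we can avoid the quasipolynomial loss by building the autarky directly.
The use of safe variables, and of a closure that leaves three free variables in each
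endangered clause, comes from Coja-Oghlan's algorithm \cite{CO}. We need in addition an
exponential bound on the failure probability, and a closure that absorbs any
unsatisfiable subformula.

Under a given assignment, a clause is \emph{critical} for a variable $v$ if its only true
literal is on $v$. We call $v$ \emph{safe} if no clause of $F$ is critical for it. The
procedure has two phases.

\emph{Sweep.} Start with all variables false, and visit them in order. Let $Y$ be the set
of variables that are safe when visited. If one of the first $\lfloor n/2\rfloor$
variables is safe when visited, set it to true at once. Let $Y_1$ be the set of variables
so changed, let $Y_2=Y\setminus Y_1$, and let $x$ be the final assignment. The variables of
$Y_2$ are safe under $x$. From now on, truth values refer to $x$.

\emph{Closure.} Start with $B=\emptyset$. Call a clause \emph{residual} if it has no true
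literal outside $B$. Repeat the following steps.
\begin{enumerate}[(a)]
\item If a residual clause has fewer than three variables in $B$, add another of its
variables to $B$, taking it from $Y_2$ if possible.
\item Otherwise, restrict the residual clauses to their literals on $B$, and apply the pure
literal rule until no pure literal is left. Let $K$ be the set of clauses of $F$ whose
restrictions survive. If a clause of $K$ has a variable outside $B$, add one such variable
to $B$. If not, stop.
\end{enumerate}
This takes polynomial time. At the end, the values of $x$ outside $B$, together with the
literals set by the last run of the pure literal rule, form an autarky. Its remainder $K$
is empty or is a full subformula on at most $|B|$ variables.

\begin{lemma}\label{lem:sweep}
Let $r$ be sufficiently large, and let $F\in\Fnp$ have density
$c\le(2^r/r)(\log r-\log\log r-10)$. With probability $1-e^{-\Omega(n)}$, the closure stops
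with $|B|<r^{-12}n$.
\end{lemma}

\begin{proof}
We first find the law of $F$ given the sweep. Put
\[
 \phi=p\tbinom{n-1}{r-1}=rc2^{-r},\qquad s=(1-p)^{\binom{n-1}{r-1}}.
\]
Then $e^{-\phi}/2\le s\le e^{-\phi}$, so $rs\ge10^4\log r$. Let $\CC_v$ be the set of the
$\binom{n-1}{r-1}$ possible clauses that are critical for $v$ when $v$ is visited. It is
determined by the part of $Y$ preceding $v$. Its clauses contain $\neg v$, which was true at
all earlier times, so the sets $\CC_v$ are disjoint. It follows that the variables belong to
$Y$ independently with probability $s$. Except with probability $e^{-\Omega(n)}$ we have
$|Y_1|,|Y_2|\ge sn/3$, and we condition on such a set $Y$.

The conditioning says exactly that $F$ misses $\CC_v$ for $v\in Y$ and meets $\CC_v$ for
$v\notin Y$. So any $i$ given clauses are all present with probability at most $\hat p^{\,i}$,
where
\[
 \hat p=\frac p{1-s}\le\frac{1+\phi}{\binom{n-1}{r-1}}\le\frac n{\binom nr}.
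\]
For weights $w_a\ge0$ and $\theta\ge1$, expanding the product gives
\begin{equation}\label{mgf}
 \E\prod_{a\in F}\theta^{w_a}\le\exp\Bigl(\hat p\sum_a(\theta^{w_a}-1)\Bigr).
\end{equation}
In particular, \eqref{chernoff} holds for the number of clauses of $F$ in any fixed family,
with $\mu$ equal to $\hat p$ times the size of the family. In counting, we specify a clause by
its variables and by which of its literals are true.

Put $t=\lfloor r^{-12}n\rfloor$, $t_0=\lfloor r^{-15}n\rfloor$ and $u=\lfloor t/r\rfloor$. Call a clause
\emph{bad} if it has no true literal, or if it has at most two true literals and at most two
variables in $Y_2$. For a set $W$ of variables, let $w(W)$ be the sum of $|a\cap W|-1$ over the
clauses $a$ of $F$ that have at least three variables in $W$ and no true literal outside $W$.
Note that $w$ is increasing. We claim that each of the following fails with probability
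$e^{-\Omega(n)}$.
\begin{enumerate}[(i)]
\item $F$ has at most $t_0/3$ bad clauses.
\item For every set of at most $u$ variables, at most $t/20$ clauses of $F$ are critical for
one of its members.
\item Every set $W$ with $t_0\le|W|\le t$ has $w(W)\le\frac54|W|$.
\end{enumerate}

For (i), a possible clause with no true literal that meets $Y_1$ belongs to $\CC_v$, where $v$ is
its last variable in $Y_1$, and so is absent. For the other possible bad clauses,
\[
 \mu\le n(1-s/3)^r+nr^4(1-s/3)^{r-2}\le r^{-100}n,
\]
and \eqref{chernoff} applies.

For (ii), a fixed set of $u$ variables has $\mu\le u\log r$. It fails with probability at most
$(20e\log r/r)^{t/20}\le e^{-t}$, and there are at most $(en/u)^u\le e^{t/2}$ such sets.

For (iii), let $|W|=\beta n$ and $\theta=1/(r^2\beta)$. By \eqref{mgf},
\[
 \log\E\,\theta^{w(W)}\le n\sum_{j\ge3}\binom rj(2\beta)^j\theta^{j-1}
 \le r^2\beta n\sum_{j\ge3}\frac{(2/r)^j}{j!}\le|W|.
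\]
By Markov's inequality, the probability that some set of this size fails is at most
\[
 \bigl((e/\beta)\,e\,(r^2\beta)^{5/4}\bigr)^{|W|}\le(e^2r^{-1/2})^{|W|}\le e^{-|W|}.
\]
Summing over sizes proves the claim.

Assume (i)--(iii), and suppose that $|B|$ reaches $t$. We count the variables added up to that
moment. Let $\KK$ be the union of the sets $K$ found in step (b), and let $W\subseteq B$ be the set
of variables that occurred in the surviving restrictions. Every variable of $W$ lies in at least
two clauses of $\KK$. Every clause of $\KK$ has at least three variables in $W$ and no true literal
outside $W$. Hence
\[
 w(W)\ge\tfrac23\sum_{a\in\KK}|a\cap W|\ge\tfrac43|W|,
\]
and (iii) forces $|W|<t_0$. Applying (iii) to a superset of size $t_0$ gives
$|\KK|\le w(W)/2\le t_0$. So step (b) has added at most $rt_0$ variables.

In step (a), bad clauses have added at most $t_0$ variables. Any other clause treated there has one
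or two true literals and at least three variables in $Y_2$, so it adds a variable of $Y_2$. Thus
$|B\setminus Y_2|\le(r+1)t_0\le u$. A residual clause with one true literal is critical for a
variable of $B\setminus Y_2$. By (ii) there are at most $t/20$ of these, and each adds at most two
variables. A clause with two true literals adds at most one variable, and if it does then it
contributes at least $2$ to $w(B)$. By (iii) there are at most $5t/8$ of these. Altogether
\[
 t\le u+t/10+5t/8<t,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:expected}
Let $F\in\Fnp$ have density $c$, and suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $r\ge3$, and $\sup_nc(n)$ is below the pure literal threshold.
\item $r$ is sufficiently large, and $c\le(2^r/r)(\log r-\log\log r-10)$.
\end{enumerate}
Then a deterministic algorithm, running in polynomial expected time, finds an assignment
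satisfying as many clauses of $F$ as possible and, if $F$ is unsatisfiable, a MUF.
\end{theorem}

\begin{proof}
A full formula on $v$ variables has at least $2v/r$ clauses. As in \cite{SS10}, the probability that
$F$ contains one is therefore at most
\[
 \binom nv\Bigl(\frac{ecn(v/n)^r}{2v/r}\Bigr)^{2v/r}
 \le\Bigl(e\,(ecr/2)^{2/r}(v/n)^{1/3}\Bigr)^v.
\]
This is at most $4^{-v}$ for all $v\le\gamma n$, if $\gamma>0$ is a small enough constant. In case (ii)
we have $(ecr/2)^{2/r}\le5$, and we may take $\gamma=r^{-12}$.

Compute an autarky whose remainder is full or empty, using the pure literal rule in case (i), and
the sweep and closure in case (ii). For some $\delta>0$, the remainder has more than $\gamma n$
variables with probability at most $e^{-\delta n}$. In case (ii) this is Lemma~\ref{lem:sweep}. In
case (i) it is \cite[Lemma~9]{SS10}, which gives this bound for the existence of any full subformula
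on more than $\gamma n$ variables.

If the remainder has at most $\gamma n$ variables, solve it by exhaustive search. This contributes
at most $n^{O(1)}\sum_v2^v4^{-v}$ to the expected time. Otherwise use Lemma~\ref{lem:fallback}.
\end{proof}

\section{Conclusion}

\subsection{The need for subexponential algorithms}
It may seem extravagant to invoke Theorem~\ref{thm:eth} when a typical unsatisfiable formula has a
small MUF. Near the threshold, however, the expected time is sensitive to formulae that happen to
have supercritical density.

\begin{proposition}\label{prop:necessary}
Let $r\ge3$.
\begin{enumerate}[(i)]
\item If $c<c_r$ is close enough to $c_r$, then the shortest resolution refutation of a random
unsatisfiable formula of density $c$ has expected length $e^{\Omega(n)}$.
\item Any family of algorithms as in Theorem~\ref{thm:refute} yields, for all $c>c_r$ and $\eta>0$, an
algorithm that whp refutes a random formula of density $c$ in time $e^{\eta n}$.
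\end{enumerate}
\end{proposition}

\begin{proof}
Let $c_\pm=c_r\pm\e$, with $\e$ small. For any formula with at most $2c_rn$ clauses, the ratio of its
probability at density $c_-$ to its probability at density $c_+$ is at least
$(c_-/c_+)^{2c_rn}=e^{-O(\e)n}$.

At density $c_+$, whp $F$ is unsatisfiable, has at most $2c_rn$ clauses, and has no resolution
refutation shorter than $e^{\delta_0n}$. The last statement follows from the theorem of Chv\'atal and
Szemer\'edi \cite{CS}, applied to a random superformula of fixed large density, so $\delta_0>0$ does not
depend on $\e$. Taking $\e$ small proves (i).

For (ii), the same comparison and Markov's inequality show that the algorithm for density $c_-$ whp
refutes a formula of density $c_+$ in time $e^{O(\e)n}$. A denser formula is refuted by passing to a
random subformula of density $c_+$.
\end{proof}

\subsection{Polynomial time}
The loss in Theorem~\ref{thm:blackbox} arises because each guess, pin and removal costs a power of $n$.
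We do not know whether it can be avoided.

\begin{question}
Suppose that a polynomial-time algorithm finds satisfying assignments whp at some density. Can random
formulae of every smaller density be solved in polynomial expected time?
\end{question}

\subsection{Decision without search}
Below the threshold, Theorem~\ref{thm:refute} disposes of the unsatisfiable formulae. To decide
satisfiability in polynomial expected time, it remains to certify the satisfiable ones. In principle
this need not involve finding an assignment.

\begin{question}
Is there a polynomial-time algorithm that accepts only satisfiable formulae and, for large $r$, accepts a
random formula of density $c_r/2$ whp?
\end{question}

\subsection{Graphs and hypergraphs}
Scott and Sorkin also posed their questions for coloring, which we have not treated.
Lemma~\ref{lem:repair} uses the fact that a clause can be satisfied without reading one of its slots. An
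edge of a graph has no slot to spare, so an analogue of Theorem~\ref{thm:blackbox} for graph coloring
would need a different source of compression.

\end{document}
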